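\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nov}{\widehat{\Z G}{}^\phi}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\dv}{\mathrm{d}_\infty}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Acl}{\mathcal{A}}
\newcommand{\Bcl}{\mathcal{B}}
\newcommand{\Ccl}{\mathcal{C}}
\newcommand{\Fcl}{\mathcal{F}}
\newcommand{\Pcl}{\mathcal{P}}
\newcommand{\Wcl}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\seg}{seg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

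\title{Quasi-BNS invariants of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the torsion-free hyperbolic groups with non-empty quasi-BNS invariant. They are the ones that can be assembled from $\Z$ and from groups without cyclic splittings by gluing along infinite cyclic subgroups. We show that the fundamental group of every closed negatively curved manifold of dimension $d \ge 3$ has a quasimorphism whose Novikov homology vanishes up to degree $d-2$, and that its quasi-BNS invariant is never symmetric. Finally, we prove that on every torsion-free hyperbolic group the quasimorphisms with no Novikov homology at all form disjoint open convex cones, dual to canonical laminations.
\end{abstract}

\maketitle

\section{Introduction}

The invariant $\Sigma(G)$ of a finitely generated group $G$, defined by Bieri--Neumann--Strebel~\cite{BNS}, consists of the non-zero homomorphisms $\phi \colon G \to \R$ for which the set $\{\phi > 0\}$ is coarsely connected. The following results are the models for what one would like to know about it, namely when it is non-empty and what shape it has.

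\begin{thm}[\cite{Kie,HuK,BNS,Thu,Fri}]\label{classical}
Let $G$ be an infinite finitely generated group.
\begin{enumerate}
\item If $G$ is virtually RFRS, then some finite-index subgroup $H$ has $\Sigma(H) \neq \emptyset$ if and only if the first $\ell^2$-Betti number of $G$ vanishes.
\item If $G$ is the fundamental group of a closed hyperbolic $3$-manifold, then $\Sigma(G) = -\Sigma(G)$, and $\Sigma(G)$ is a disjoint union of open convex cones, each dual to a pseudo-Anosov flow.
\end{enumerate}
\end{thm}

The higher invariants of Bieri--Renz~\cite{BR} are obstructed in the same way. By a theorem of Hughes--Kielak~\cite{HuK}, the $n$th one is empty as soon as the $n$th $\ell^2$-Betti number is non-zero.

Many hyperbolic groups have no non-zero homomorphisms to $\R$, even virtually, but all non-elementary ones have plenty of quasimorphisms~\cite{EF}. With Kazhdan groups as a motivating case, Heuer--Kielak~\cite{HK} enlarged $\Sigma(G)$ to a set $Q\Sigma(G)$ of homogeneous quasimorphisms, the \emph{quasi-BNS invariant}. They characterised it by the vanishing of Novikov homology, and computed it for free and for amenable groups. In neither case does it contain anything outside $\Sigma(G)$.

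Later work has concentrated on dimension three. Calegari--Loukidou \cite{CL1,CL2} call the elements of $Q\Sigma(G) \cap -Q\Sigma(G)$ \emph{uniform}. For a closed hyperbolic $3$-manifold they show, using work of Calegari--Zung, that these form finitely many open convex cones, which correspond to the pseudo-Anosov flows without perfect fits \cite[Theorem 6.32]{CL2}. Heim--Thomas~\cite{HT} relate higher Novikov homology to finiteness properties of approximate kernels, and prove a coarse fibring theorem for Poincar\'e duality groups of dimension three.

Here we answer both of the basic questions for torsion-free hyperbolic groups: the first for $Q\Sigma(G)$ itself, and the second for its top-degree version. Write $Q\Sigma^n(G)$ for the set of quasimorphisms whose Novikov homology vanishes up to degree $n \le \infty$, so that $Q\Sigma^1(G) = Q\Sigma(G)$. Call a non-trivial torsion-free hyperbolic group \emph{rigid} if it does not split over a cyclic subgroup, trivial or infinite. Let $\Ccl$ be the smallest class of groups that contains $\Z$ and the rigid groups, and is closed under amalgamated products and HNN extensions over \emph{infinite} cyclic subgroups.

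\begin{thm}\label{main}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item\label{main class} The set $Q\Sigma(G)$ is non-empty if and only if $G \in \Ccl$. Whether this happens depends only on the homeomorphism type of $\partial G$.
\item\label{main higher} If $\partial G$ is $n$-thick, then $Q\Sigma^n(G)$ is non-empty. This remains true when $G$ has torsion.
\item\label{main cones} The set $Q\Sigma^\infty(G)$ is a disjoint union of open convex cones. Each cone consists of all the quasimorphisms that are positive on a canonical oriented lamination.
\end{enumerate}
\end{thm}

A compactum is \emph{$n$-thick} if it is $(n-1)$-connected, locally $(n-1)$-connected, and maps of $n$-dimensional polyhedra can be perturbed off any given point. Examples are the sphere $S^{n+1}$ and, for $n=1$, every Peano continuum without local cut points. So every infinite hyperbolic group with property $(T)$ has non-empty quasi-BNS invariant, and so does every hyperbolic group whose boundary is a $2$-sphere or a Sierpi\'nski carpet. Laminations are closed $G$-invariant sets of oriented geodesics.

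For manifolds we obtain the following.

\begin{cor}\label{manifolds}
Let $G$ be the fundamental group of a closed negatively curved manifold $M$ of dimension $d \ge 3$. There exists $\phi \in Q\Sigma^{d-2}(G)$ with $-\phi \notin Q\Sigma(G)$. Moreover $Q\Sigma^{d-1}(G) = Q\Sigma^\infty(G)$, and this set is empty if $\chi(M) \neq 0$.
\end{cor}

Thus both the $\ell^2$ obstruction and the symmetry in Theorem~\ref{classical} fail for quasimorphisms. For a closed hyperbolic manifold of even dimension $d$, the classical invariants are empty from degree $d/2$ on, whereas $Q\Sigma^n$ is non-empty precisely when $n \le d-2$. Every closed hyperbolic $3$-manifold has non-empty $Q\Sigma$, whether or not it carries a pseudo-Anosov flow. The fibred cones of Thurston and Fried do survive, and item~\eqref{main cones} extends the convexity theorem of Calegari--Loukidou from $3$-manifolds to all torsion-free hyperbolic groups. We do not know whether the number of cones is finite in this generality.

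The existence results rest on a fact about words, Proposition~\ref{prediction}. There are three rules for guessing the next letter of a word such that, on every long enough word read in one of its two directions, some rule guesses correctly many times in a row. We deduce this from a hat guessing strategy of Butler--Hajiaghayi--Kleinberg--Leighton~\cite{BHKL} and the markers of Krieger~\cite{Kri}. A geodesic ray that keeps defeating the rules must then often obey them when read backwards, and a counting quasimorphism of Epstein--Fujiwara~\cite{EF} detects the difference. To defeat the rules, the ray only needs to avoid a sparse family of balls in $\partial G$. In a thick boundary this can be arranged for a whole disc of rays at once.

\section{Quasimorphisms and hyperbolic groups}

Throughout, $G$ is a group with a finite symmetric generating set $S$ and word metric $\drm$, and $|g| = \drm(1,g)$. Paths are edge paths in the Cayley graph. They are parametrised by integers and labelled by words in $S$.

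\subsection{Quasi-BNS invariants}

Let $Q^h(G)$ be the space of homogeneous quasimorphisms $G \to \R$, and let $D(\phi) = \sup_{g,h} |\phi(gh) - \phi(g) - \phi(h)|$ be the defect. Unlike \cite{HK}, we topologise $Q^h(G)$ by the norm
\[ \|\phi\| = D(\phi) + \max_{s \in S} |\phi(s)|. \]
Every $\phi \in Q^h(G)$ is $\|\phi\|$-Lipschitz and invariant under conjugation.

The set $Q\Sigma(G)$ consists of the non-zero $\phi \in Q^h(G)$ for which $\{\phi > 0\}$ is coarsely connected. The \emph{Novikov ring} $\nov$ consists of the formal sums $\sum \lambda_g g$, with $\lambda_g \in \Z$, whose support meets each set $\{\phi \le t\}$ in finitely many points.

\begin{thm}[{\cite[Proposition 3.1 and Theorem 4.2]{HK}}]\label{HK}
For a non-zero $\phi \in Q^h(G)$ the following are equivalent.
\begin{enumerate}
\item $\phi \in Q\Sigma(G)$.
\item\label{paths} There is a constant $K$ such that any $g,h \in G$ are joined by a path on which $\phi \ge \min\{\phi(g),\phi(h)\} - K$.
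\item $\Hrm_1(G;\nov) = 0$.
\end{enumerate}
\end{thm}

\begin{dfn}
For $1 \le n \le \infty$, let $Q\Sigma^n(G)$ be the set of $\phi \in Q^h(G)$ such that $\Hrm_i(G;\nov) = 0$ for all $i \le n$.
\end{dfn}

The group $\Hrm_0(G;\nov)$ vanishes exactly when $\phi \neq 0$, because $1-g$ is invertible when $\phi(g) > 0$. Hence $Q\Sigma^1(G) = Q\Sigma(G)$. The next criterion is adapted from Bieri--Renz~\cite{BR}.

\begin{lemma}\label{raising}
Let $\Cbf$ be a resolution of $\Z$ by finitely generated based free $\Z G$-modules. Suppose that some chain map $\Theta \colon \Cbf_{\le n} \to \Cbf_{\le n}$ lifting the identity of $\Z$ has all its matrix entries supported in $\{\phi > D(\phi)\}$. Then $Q\Sigma^n(G)$ contains a neighbourhood of $\phi$.
\end{lemma}

\begin{proof}
Only finitely many elements of $G$ occur in $\Theta$. So the hypothesis is open in $\phi$, and for some $\eps > 0$ the entries of $\Theta^j$ are supported in $\{\phi \ge j\eps\}$. Therefore $1 - \Theta$ is invertible over $\nov$, with inverse $\sum_j \Theta^j$. As $\Cbf$ is a free resolution, we can write $1 - \Theta = \partial h + h \partial$ in degrees at most $n$. Every Novikov cycle $z$ in these degrees is then the boundary of $h(1-\Theta)^{-1}z$.
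\end{proof}

\subsection{A criterion at infinity}

From now on $G$ is hyperbolic. We use the thinness of triangles and the Morse lemma freely; see \cite[Chapter III.H]{BH}. Fix a visual metric $\dv$ on $\partial G$, so that $\dv(\eta,\zeta)$ is comparable to $a^{-(\eta|\zeta)_1}$ for some $a>1$. For each $\eta \in \partial G$ fix a geodesic ray $\rho_\eta$ from $1$ to $\eta$.

\begin{dfn}
A set $A \subseteq \partial G$ is \emph{$\phi$-ascending} if there are $\eps > 0$ and $C$ such that $\phi(\rho_\eta(t)) \ge \eps t - C$ for all $\eta \in A$ and $t \in \N$.
\end{dfn}

Finite unions and $G$-translates of ascending sets are ascending. If $H \le G$ is quasiconvex, its geodesic rays are uniform quasigeodesics in $G$. So a subset of $\partial H \subseteq \partial G$ is $\phi$-ascending if and only if it is $\phi|_H$-ascending.

By an \emph{$n$-polyhedron} we mean a compact polyhedron of dimension at most $n$. All maps of polyhedra are continuous.

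\begin{dfn}
We say that $\phi$ is \emph{$n$-flexible} on a closed set $Z \subseteq \partial G$ if the following holds. Let $f \colon P \to Z$ be a map of an $n$-polyhedron, and let $P_0 \subseteq P$ be a closed, possibly empty, set with $\phi$-ascending image. Then $f$ is a uniform limit of maps $P \to Z$ that agree with $f$ on $P_0$ and have $\phi$-ascending image.
\end{dfn}

\begin{prop}\label{criterion}
If $\partial G$ is non-empty and $(n-1)$-connected, and $\phi$ is $n$-flexible on $\partial G$, then $Q\Sigma^n(G)$ contains a neighbourhood of $\phi$.
\end{prop}

\begin{proof}
Let $X_r$ be the $\Delta$-complex whose simplices are the tuples $(g_0,\dots,g_k)$ in $G$ of diameter at most $r$. Its chain complex is the ordered chain complex of a Rips complex. Fix $r$ large enough for this to be a free resolution $\Cbf$ of $\Z$, and take the simplices with $g_0 = 1$ as a basis.

We first build an equivariant map $F \colon X_r^{(n)} \to \partial G$ under which every simplex has ascending image. Flexibility, applied to a point, gives the image of the vertex $1$. If $F$ is defined on the boundary of a basis simplex of dimension at most $n$, we extend it over the simplex by connectivity. We then make the image ascending by flexibility, and extend equivariantly. Let $A$ be the union of the images of the basis simplices; it is ascending.

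Fix $t \in \N$. In what follows, bounds are independent of $t$. Take an iterated barycentric subdivision $X'$ of $X_r^{(n)}$ so fine that $\dv(F(v),F(w)) \le a^{-t}$ whenever $v$ and $w$ span an edge of $X'$ inside a basis simplex. For a vertex $v$ of $X'$, let $b(v) \in G$ be the first vertex of the open simplex of $X_r$ containing $v$, and put
\[ q(v) = b(v)\, \rho_{b(v)^{-1}F(v)}(t). \]
The map $q$ is equivariant. If $v$ lies in a basis simplex then $|b(v)| \le r$, so $q(v)$ is boundedly close to $\rho_{F(v)}(t)$. Consequently $q$ induces a map $X' \to X_{r'}$, with $r'$ independent of $t$.

Let $\Theta$ be the composite of subdivision, $q$, and a fixed equivariant chain map from the chains of $X_{r'}$ to $\Cbf$ lifting the identity of $\Z$. The entries of $\Theta$ are supported boundedly close to $\{\rho_\eta(t) \mid \eta \in A\}$. For large $t$, Lemma~\ref{raising} applies.
\end{proof}

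\section{Predicting words}

The first lemma is the theorem of Butler--Hajiaghayi--Kleinberg--Leighton~\cite{BHKL} that complete bipartite graphs have unbounded hat guessing number. We include the short proof.

\begin{lemma}\label{hats}
For every non-empty finite set $\Omega$ there exist $m \ge 1$ and maps $\alpha, \beta \colon \Omega^m \to \Omega^m$ with the following property. For all $u,v \in \Omega^m$, either $\alpha(u)$ agrees with $v$ in some coordinate, or $\beta(v)$ agrees with $u$ in some coordinate.
\end{lemma}

\begin{proof}
Let $q = |\Omega|$ and $m = q^{q^q}$. Index the coordinates of $v$ and of $\alpha(u)$ by the functions $f \colon \Omega^q \to \Omega$. Let $\bar u \in \Omega^q$ consist of the first $q$ coordinates of $u$, and put $\alpha(u)_f = f(\bar u)$.

The set $U_v = \{ y \in \Omega^q \mid f(y) \neq v_f \text{ for all } f\}$ has fewer than $q$ elements, since otherwise some $f$ would map it onto $\Omega$. List it as $y^1, \dots, y^k$, and choose $\beta(v)$ with $\beta(v)_i = y^i_i$ for $i \le k$. If $\alpha(u)$ and $v$ differ in every coordinate, then $\bar u = y^i$ for some $i$, and so $\beta(v)_i = u_i$.
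\end{proof}

\begin{dfn}
A \emph{rule} with memory $R$ is a function $\pi \colon S^R \to S$. A word $x_1 \cdots x_\ell$ \emph{obeys} $\pi$ if $x_k = \pi(x_{k-R} \cdots x_{k-1})$ whenever $R < k \le \ell$.
\end{dfn}

A word of given length that obeys $\pi$ is determined by its first $R$ letters, and its subwords obey $\pi$ as well.

\begin{prop}\label{prediction}
For every $\nu \ge 1$ there exist integers $R, N \ge 1$ and three rules with memory $R$ with the following property. Every word of length $N$ has a subword $w$ of length $R+\nu$ such that $w$ or $w^{-1}$ obeys one of the rules.
\end{prop}

\begin{proof}
By compactness it is enough to find such a subword in every bi-infinite word $x = (x_i)$. Apply Lemma~\ref{hats} to $\Omega = S^\nu$, put $T = m\nu$, and identify $\Omega^m$ with $S^T$.

Let $w_1, \dots, w_J$ be the words of length $2T+1$ that have no period $p \le T$. We mark positions of $x$ in $J$ stages. At stage $j$ we mark every $i$ such that $x_i \cdots x_{i+2T} = w_j$ and no position within distance $T$ of $i$ was marked at an earlier stage. Two occurrences of $w_j$ are more than $T$ apart, and hence so are any two marks. Whether $i$ is marked depends only on $x_{i-r} \cdots x_{i+r}$, where $r = (J+2)T$. Put $R = 2r+2T$, and for a mark $i$ put
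\[ u(i) = x_{i-r-T} \cdots x_{i-r-1}, \qquad v(i) = x_{i+r+1} \cdots x_{i+r+T}. \]

We now describe three ways of guessing $x_k$. When the stated condition fails, the guess is some fixed letter.
\begin{enumerate}
\item[(a)] If $x_{k-2T} \cdots x_{k-1}$ has least period $p' \le T$, guess $x_{k-p'}$.
\item[(b)] If position $k$ lies in $v(i)$ for a mark $i$, guess the corresponding letter of $\alpha(u(i))$.
\item[(c)] If position $k$ lies in $u(i)$ for a mark $i$, guess the corresponding letter of $\beta(v(i))$.
\end{enumerate}
In (b) we have $k-r-T \le i \le k-r-1$. So there is at most one such mark, and both $i$ and $u(i)$ can be read from the $R$ letters preceding $x_k$. Thus (a) and (b) are rules with memory $R$. Symmetrically, (c) uses only the $R$ letters following $x_k$, so it defines a rule with memory $R$ for the inverse word.

Suppose that $x$ has a mark $i$. By Lemma~\ref{hats}, either (b) correctly guesses $\nu$ consecutive letters of $v(i)$, or (c) correctly guesses $\nu$ consecutive letters of $u(i)$. This gives the required subword.

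Suppose that $x$ has no marks. Then no $w_j$ occurs in $x$, so for every $k$ the word $x_{k-2T} \cdots x_k$ has a period $p \le T$. With $p'$ as in (a), we get
\[ x_k = x_{k-p} = x_{k-p-p'} = x_{k-p'}. \]
Hence (a) guesses every letter correctly.
\end{proof}

\section{Groups with thick boundary}

\begin{dfn}
Let $n \ge 1$. A non-empty compact metrisable space $Z$ is \emph{$n$-thick} if it is $(n-1)$-connected and locally $(n-1)$-connected, and if for each $z \in Z$ every map of an $n$-polyhedron to $Z$ is a uniform limit of maps that miss $z$.
\end{dfn}

A non-degenerate Peano continuum without local cut points is $1$-thick. Indeed, every point $z$ has arbitrarily small open neighbourhoods $U$ with $U \smallsetminus \{z\}$ path connected, and a map of a finite graph can be rerouted inside $U$.

The boundary of a one-ended hyperbolic group is a Peano continuum, by work of Bestvina--Mess, Bowditch and Swarup \cite{BM,Bow,Swa}. If the group is not virtually a surface group and does not split over a two-ended subgroup, then its boundary has no local cut points \cite[Theorem 6.2]{Bow}. In particular, rigid groups have $1$-thick boundary.

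In this section we prove the following.

\begin{thm}\label{existence}
Let $G$ be a hyperbolic group, and let $H_1, \dots, H_k$ be quasiconvex subgroups with $n$-thick boundaries. There exists $\phi \in Q^h(G)$ that is $n$-flexible on every $\partial H_i$. For all $\psi$ in a neighbourhood of $\phi$ and all $i$, we have $\psi|_{H_i} \in Q\Sigma^n(H_i)$.
\end{thm}

\subsection{Counting quasimorphisms}

Order $S$. As in Delzant~\cite{Del}, call a word \emph{special} if it is lexicographically least among the geodesic words representing the same element. Subwords of special words are special. From any vertex to any other there is exactly one path with special label.

Given $\kappa$, we say that a path $\omega \colon \{0,\dots,\ell\} \to G$ \emph{follows} a geodesic ray $\rho$ \emph{from time $t$} if $\drm(\omega(i),\rho(t+i)) \le \kappa$ for all $i$. We fix $\kappa$, depending only on $G$ and $S$, so that the following holds.
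\begin{enumerate}
\item[$(\dagger)$] If $s \le t$, every geodesic subpath $\omega$ of a $(2,4)$-quasigeodesic from $\rho(s)$ to $\rho(t)$ follows $\rho$ from some time $t' \ge s$.
\end{enumerate}
To see that such a $\kappa$ exists, use the Morse lemma twice. The vertex $\omega(0)$ is within a uniform distance $M$ of some $\rho(t')$ with $s \le t' \le t$. The rest of the quasigeodesic is then within a uniform distance $M'$ of $\rho([t',t])$. If $\omega(i)$ is $M'$-close to $\rho(t_i)$ with $t_i \ge t'$, then $|t_i - t' - i| \le M+M'$. So we may take $\kappa = M + 2M'$.

\begin{lemma}\label{counting}
Let $\Wcl$ be a finite set of geodesic words of length at least $2$, and suppose that every special word of length $N$ has a subword in $\Wcl \cup \Wcl^{-1}$. Then there exist $\phi \in Q^h(G)$ and $C$ with the following property. If $\rho$ is a geodesic ray, and no path with label in $\Wcl$ follows $\rho$ from any time $t' \ge s$, then
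\[ \phi(\rho(t)) \ge \phi(\rho(s)) + (t-s)/N - C \qquad \text{for all } t \ge s. \]
\end{lemma}

\begin{proof}
We use the construction of Epstein--Fujiwara~\cite{EF}. The \emph{cost} of a path is its length minus the maximal number of non-overlapping subpaths with labels in $\Wcl$. It is at least half the length. Cutting a path in two raises the total cost by $0$ or $1$. Let $\drm'(x,y)$ be the least cost of a path from $x$ to $y$. This function is $G$-invariant, satisfies the triangle inequality, and is at most $\drm$.

A subpath of a cheapest path, running from $u$ to $v$, has cost at most $\drm(u,v)+2$. So cheapest paths are $(2,4)$-quasigeodesics. By the Morse lemma, for every vertex $z$ on a geodesic from $x$ to $y$ we have
\[ 0 \le \drm'(x,z) + \drm'(z,y) - \drm'(x,y) \le 2M+1. \]
Hence $\phi_0(x,y) = \drm'(x,y) - \drm'(y,x)$ is antisymmetric, Lipschitz, and additive along geodesics up to a bounded error. Cutting the three sides of a triangle near its centre shows that $\phi_0(x,y) + \phi_0(y,z) + \phi_0(z,x)$ is bounded. So $g \mapsto \phi_0(1,g)$ is a quasimorphism. Let $\phi$ be its homogenisation. Then $\phi(y) - \phi(x)$ is boundedly close to $\phi_0(x,y)$.

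Now let $\rho$ and $s \le t$ be as in the statement. By $(\dagger)$, a cheapest path from $\rho(s)$ to $\rho(t)$ has no subpath with label in $\Wcl$, so $\drm'(\rho(s),\rho(t)) = t-s$. For the same reason, the special path from $\rho(s)$ to $\rho(t)$ has no such subpath. Each of its subwords of length $N$ therefore contains a word from $\Wcl^{-1}$. Running along it backwards gives
\[ \drm'(\rho(t),\rho(s)) \le t-s-\lfloor (t-s)/N \rfloor. \]
Thus $\phi_0(\rho(s),\rho(t)) \ge \lfloor (t-s)/N \rfloor$.
\end{proof}

\subsection{Avoiding sparse sets}

In this subsection $H \le G$ is quasiconvex, and $Z = \partial H \subseteq \partial G$ is $n$-thick. Balls $B(z,r)$ are taken in $Z$ with respect to $\dv$. Given $V \subseteq U \subseteq Z$, we say that $V$ is \emph{avoidable in $U$} if the following holds. For every map $f \colon P \to Z$ of an $n$-polyhedron there is a map $f' \colon P \to Z \smallsetminus V$ such that $f(p), f'(p) \in U$ whenever $f(p) \neq f'(p)$.

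\begin{lemma}\label{one ball}
There exist $\mu \ge 1$ and $r_* > 0$ such that $B(z,r)$ is avoidable in $B(z,\mu r)$ for all $z \in Z$ and $r \le r_*$.
\end{lemma}

\begin{proof}
Compactness and local $(n-1)$-connectedness give the usual extension property, by induction over skeleta. For each $\eps > 0$ there is $\lambda(\eps) \in (0,\eps]$ as follows. Let $Y$ be a finite simplicial complex of dimension at most $n$, and let $Y_0$ be a subcomplex containing all the vertices. Suppose that a map $Y_0 \to Z$ sends the part of each simplex lying in $Y_0$ to a set of diameter less than $\lambda(\eps)$. Then it extends over $Y$ so that every simplex has image of diameter less than $\eps$.

We claim that for each $\eps > 0$ there is $\eps'>0$ such that $B(z,\eps')$ is avoidable in $B(z,5\eps)$ for all $z$. Put $\eps_1 = \lambda(\eps)/10$ and $\eps_2 = \lambda(\eps_1)/3$. Let $Y$ be the complex whose vertices form a finite $\eps_2$-net in $Z$, and whose simplices are the sets of at most $n+1$ vertices with diameter less than $3\eps_2$. The inclusion of the vertices extends to a map $u \colon Y \to Z$ under which simplices have diameter less than $\eps_1$. Given $z$, choose a map $u_z$ that is $\eps_1$-close to $u$ and misses $z$. It misses an open neighbourhood $V_z \subseteq B(z,\eps)$ of $z$.

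Let $f \colon P \to Z$ be a map of an $n$-polyhedron. Triangulate $P$ so that images of simplices have diameter less than $\eps_2$. Sending each vertex $v$ to a point of the net within $\eps_2$ of $f(v)$ defines a simplicial map $g \colon P \to Y$, and $u_z g$ is $3\eps_1$-close to $f$. Let $P_1$ be the full subcomplex on the vertices $v$ with $f(v) \in B(z,2\eps)$, and let $P_2$ be the full subcomplex on the other vertices. Set $f' = u_z g$ on $P_1$ and $f' = f$ on $P_2$. As $\eps_2 + 6\eps_1 < \lambda(\eps)$, we may extend $f'$ over $P$ so that images of simplices have diameter less than $\eps$.

The set $f'(P_1)$ misses $V_z$, and the image of a simplex with a vertex in $P_2$ misses $B(z,\eps)$. Both $f$ and $f'$ map every simplex with a vertex in $P_1$ into $B(z,4\eps)$. So $V_z$ is avoidable in $B(z,4\eps)$. Choose $\eps'$ so that every ball of radius $\eps'$ lies in some $V_z$. This proves the claim.

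We now use $H$ to change scale. Write $U_g(z,t) = \{\eta \in Z \mid (z|\eta)_g \ge t\}$. By the claim and by translation, for every $t$ there is $t' \ge t$ such that $U_h(z,t')$ is avoidable in $U_h(z,t)$ for all $z \in Z$ and $h \in H$. Given $z \in Z$ and $s \in \N$, quasiconvexity provides $h \in H$ uniformly close to $\rho_z(s)$. There is then a uniform constant $C$ such that
\[ U_1(z,s+t+C) \subseteq U_h(z,t) \subseteq U_1(z,s+t-C) \qquad \text{for all } t \ge C. \]
Take $t = C$ and the corresponding $t'$. Then $U_1(z,s+t'+C)$ is avoidable in $U_1(z,s)$ for all $z$ and $s$. Since $\dv$ is visual, the lemma follows.
\end{proof}

Next we avoid obstacles at all scales at once. For arcs, arguments of this kind appear in Mackay--Sisto~\cite{MS}.

\begin{lemma}\label{sparse}
Let $\mu$ and $r_*$ be as in Lemma~\ref{one ball}. Let $K \ge 1$ be an integer, and put $\sigma = (10\mu)^{-K}/4$. For $j \ge j_0$, let $0 < r_j \le r_*$ satisfy $r_{j+1} \le \sigma r_j$. Let $O_j \subseteq Z$ meet each closed ball of radius $r_j$ in a union of at most $K$ sets of diameter at most $\sigma r_j$.

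Then for every map $f \colon P \to Z$ of an $n$-polyhedron and every closed $A \subseteq Z$, there is a map $f' \colon P \to Z$ such that:
\begin{enumerate}
\item $f'$ is $r_{j_0}$-close to $f$ and agrees with $f$ on $f^{-1}(A)$;
\item for each $j \ge j_0$, every point of $f'(P) \cap O_j$ is within $2r_j$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal subset of $O_j$ whose points are more than $\sigma r_j$ apart; it is finite. Discard those of its points that are within $r_j$ of $A$. Each remaining point is within $r_j$ of at most $K-1$ others. So the remaining points can be divided into classes $E_{j,1}, \dots, E_{j,K}$, in each of which distinct points are more than $r_j$ apart.

Put $s_{j,i} = (10\mu)^{-i} r_j$, and run through the pairs $(j,i)$ in lexicographic order. At each step $s_{j,i}$ drops by a factor of at least $10\mu$. The balls $B(e,\mu s_{j,i})$ with $e \in E_{j,i}$ are disjoint from each other and from $A$. At step $(j,i)$ we modify the current map inside these balls, using Lemma~\ref{one ball}, so that it misses every $B(e,s_{j,i})$. This moves points by at most $2\mu s_{j,i}$.

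All later steps together move points by at most
\[ \frac{2\mu s_{j,i}}{10\mu - 1} < \frac{s_{j,i}}{2}. \]
The maps therefore converge uniformly to a map $f'$ that satisfies (1) and misses every $B(e,s_{j,i}/2)$. Since $\sigma r_j < s_{j,i}/2$, a point of $f'(P) \cap O_j$ must be within $\sigma r_j$ of a discarded point. This gives (2).
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{existence}]
The order in which the constants are chosen matters. By hyperbolicity there are $\kappa'$ and $C_1 \ge 1$ such that for all $\eta,\zeta \in \partial G$ and $t \in \N$:
\begin{itemize}
\item if $\dv(\eta,\zeta) \le a^{-t}$, then $\drm(\rho_\eta(t'),\rho_\zeta(t')) \le \kappa'$ for all $t' \le t$;
\item if $\drm(\rho_\eta(t),\rho_\zeta(t)) \le 2\kappa$, then $\dv(\eta,\zeta) \le C_1 a^{-t}$.
\end{itemize}
Let $b$ be the number of elements of $G$ of length at most $\kappa + \kappa'$, and put $K = 6b^2$. Take $\mu$ and $r_*$ that work in Lemma~\ref{one ball} for all the subgroups $H_i$, and let $\sigma$ be as in Lemma~\ref{sparse}. Choose an integer $\tau \ge 1$ with $C_1 a^{-\tau} \le \sigma$. Finally, apply Proposition~\ref{prediction} with $\nu = 2\tau$ to get $R$, $N$ and three rules.

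Call a word \emph{predictable} if it obeys one of the three rules, and either it or its inverse is special. Subwords of predictable words are predictable. Let $\Wcl$ be the set of predictable words of length $R + 2\tau$. By Proposition~\ref{prediction}, every special word of length $N$ has a subword in $\Wcl \cup \Wcl^{-1}$. Let $\phi$ be given by Lemma~\ref{counting}. We will show that $\phi$ is $n$-flexible on $Z = \partial H_i$. The last assertion of the theorem then follows from Proposition~\ref{criterion} applied to $H_i$, since restriction $Q^h(G) \to Q^h(H_i)$ is continuous.

\smallskip
Put $r_j = a^{-j\tau - R}$. Let $O_j$ be the set of $\eta \in Z$ such that some path $\omega$ of length $R+\tau$ with predictable label follows $\rho_\eta$ from time $j\tau$. We check that these sets satisfy the hypothesis of Lemma~\ref{sparse}.

Fix $\zeta \in Z$, and let $\eta \in O_j$ be within $r_j$ of $\zeta$, with $\omega$ as above. The vertices $\omega(0)$ and $\omega(R)$ lie within $\kappa + \kappa'$ of $\rho_\zeta(j\tau)$ and $\rho_\zeta(j\tau + R)$ respectively. This leaves at most $b^2$ possibilities for the pair. The part of $\omega$ between them is special in one of its two directions, so there are at most two possibilities for it. The rest of $\omega$ is dictated by one of three rules. Altogether at most $K$ paths $\omega$ occur. If the same $\omega$ serves for $\eta$ and $\eta'$, then their rays are $2\kappa$-close at time $(j+1)\tau + R$, and so
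\[ \dv(\eta,\eta') \le C_1 r_{j+1} \le \sigma r_j. \]
The hypothesis is therefore satisfied for every sufficiently large $j_0$.

\smallskip
Let $f \colon P \to Z$ be a map of an $n$-polyhedron, and let $P_0 \subseteq P$ be closed with $A = f(P_0)$ ascending. Let $f'$ be given by Lemma~\ref{sparse}. Since $j_0$ may be taken arbitrarily large, it remains to show that $f'(P)$ is ascending.

Take $\eta \in f'(P) \smallsetminus A$, and let $j \ge j_0$ be least such that $\dv(\eta,A) > 2r_j$. If $A$ is empty, this means $j = j_0$. Then $\eta \notin O_{j'}$ for all $j' \ge j$. Put $s = j\tau$. Suppose that a path with label in $\Wcl$ follows $\rho_\eta$ from a time $t' \ge s$, and choose $j'$ with $t' \le j'\tau < t'+\tau$. A subpath of length $R+\tau$ then follows $\rho_\eta$ from time $j'\tau$. Hence $\eta \in O_{j'}$, which is a contradiction. Lemma~\ref{counting} now gives
\begin{equation}\label{late}
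\phi(\rho_\eta(t)) \ge \phi(\rho_\eta(s)) + (t-s)/N - C \qquad \text{for } t \ge s.
\end{equation}

If $j = j_0$, then $s = j_0\tau$ does not depend on $\eta$. If $j > j_0$, then $\eta$ is within $2r_{j-1}$ of some $\zeta \in A$. In that case $\rho_\eta$ stays close to $\rho_\zeta$ up to time $s$, with a bound independent of $\eta$ and $j$. As $A$ is ascending, in both cases
\begin{equation}\label{early}
\phi(\rho_\eta(t)) \ge \eps t - C' \qquad \text{for } t \le s,
\end{equation}
where $\eps > 0$ and $C'$ are independent of $\eta$. Together, \eqref{late} and \eqref{early} give
\[ \phi(\rho_\eta(t)) \ge \min\{\eps, 1/N\}\, t - |C| - C' \]
for all $t$. So $f'(P) \smallsetminus A$ is ascending, and hence so is $f'(P)$.
\end{proof}

Taking $H_1 = G$ proves Theorem~\ref{main}\eqref{main higher}.

\section{Cyclic splittings}

The two lemmata of this section are quasimorphism versions of results of Cashen--Levitt~\cite{CaLe} on the classical invariant.

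Let $G$ be the fundamental group of a finite graph of groups, with finitely generated vertex groups $G_v$ and cyclic edge groups. Let $T$ be the Bass--Serre tree, and let $Y \to T$ be the associated tree of Cayley graphs. The space over a vertex of $T$ is a coset $gG_v$, viewed as a Cayley graph of $G_v$. The edges over an edge of $T$ match up two subsets of the adjacent vertex spaces. Each of these subsets is a coset $g\langle c \rangle$, where $c$ is conjugate to a generator of the edge group.

Every vertex of $Y$ is labelled by an element of $G$, and the labelling is an equivariant quasi-isometry. So we may regard $\phi \in Q^h(G)$ as a function on $Y$, and test condition \eqref{paths} of Theorem~\ref{HK} there.

\begin{lemma}\label{combination}
Suppose that $\phi$ is non-zero on every edge group. Then $\phi \in Q\Sigma(G)$ if and only if $\phi|_{G_v} \in Q\Sigma(G_v)$ for every $v$.
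\end{lemma}

\begin{proof}
In both directions we use the inequality
\begin{equation}\label{affine}
|\phi(gc^i) - \phi(g) - i\phi(c)| \le D(\phi).
\end{equation}

Suppose that $\phi|_{G_v} \in Q\Sigma(G_v)$ for all $v$. Translation changes $\phi$ by a constant, up to an error of $D(\phi)$. So condition \eqref{paths} holds in all vertex spaces with a single constant $K$. Take $x,y \in Y$, and consider the geodesic in $T$ between their images. By \eqref{affine}, over each of its edges there is an edge of $Y$ at both ends of which $\phi \ge \min\{\phi(x),\phi(y)\}$. Joining $x$, these edges and $y$ inside the vertex spaces, we obtain a path on which $\phi \ge \min\{\phi(x),\phi(y)\} - K$.

Conversely, suppose that $\phi \in Q\Sigma(G)$, and join two points of $G_v$ by a path in $Y$ as in condition \eqref{paths}. Since $T$ is a tree, each excursion from $G_v$ starts and ends in a single coset $g\langle c \rangle$, say at $gc^i$ and $gc^j$. Replace it by the path in $G_v$ that repeats a fixed word for $c^{\pm 1}$. By \eqref{affine}, on the new path $\phi$ is at least $\min\{\phi(gc^i),\phi(gc^j)\}$ minus a uniform constant. So condition \eqref{paths} holds for $G_v$.
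\end{proof}

\begin{lemma}\label{edge groups}
Suppose that $G$ is torsion free, hyperbolic and not cyclic, and that it acts minimally on $T$. Then every $\phi \in Q\Sigma(G)$ is non-zero on every edge group.
\end{lemma}

\begin{proof}
An edge $e$ divides $T$ into half-trees $T_1$ and $T_2$, and $Y$ into corresponding parts $Y_1$ and $Y_2$. Edge stabilisers are cyclic and $G$ is not soluble, so $G$ preserves neither an end nor a line of $T$. As the action is minimal, each half-tree then contains the axis of a hyperbolic element. If the axis of $g$ lies in $T_1$, then $gT_2 \subseteq T_1$, and similarly with the indices exchanged.

Thus each of $Y_1$ and $Y_2$ contains a translate of the other, and $\phi$ is unbounded above on both. If $\phi$ vanished on the edge group, it would be bounded on the edges over $e$, by \eqref{affine}. These edges separate $Y_1$ from $Y_2$, which contradicts condition \eqref{paths}.
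\end{proof}

We need three known facts about a torsion-free hyperbolic group $G$.
\begin{enumerate}
\item[(F1)] The vertex groups of a finite splitting of $G$ over cyclic subgroups are quasiconvex \cite[Proposition 1.2]{Bow}.
\item[(F2)] For each $g \neq 1$ there is $\psi \in Q^h(G)$ with $\psi(g) \neq 0$ \cite[Theorem A]{CF}.
\item[(F3)] The hierarchy obtained from $G$ by repeatedly passing to the vertex groups of Grushko and cyclic JSJ decompositions is finite. In particular, $G$ has a finite hierarchy of splittings over cyclic subgroups whose terminal groups are cyclic or rigid. This is the strong accessibility theorem of Louder--Touikan \cite[Corollary 2.7 and Theorem 2.9]{LT}.
\end{enumerate}

\begin{thm}\label{classification}
A torsion-free hyperbolic group $G$ has $Q\Sigma(G) \neq \emptyset$ if and only if $G \in \Ccl$.
\end{thm}

\begin{proof}
Suppose that $\phi \in Q\Sigma(G)$, so that $G$ is non-trivial. We use induction on the least height of a hierarchy as in the second sentence of (F3). If $G$ is cyclic or rigid there is nothing to prove. Otherwise consider the first splitting of the hierarchy. We may take it to be minimal, by passing to the minimal subtree. By Lemma~\ref{edge groups}, $\phi$ is non-zero on the edge groups, which are therefore infinite. By Lemma~\ref{combination}, every vertex group has non-empty invariant. The vertex groups are hyperbolic by (F1), so they lie in $\Ccl$ by induction. Hence $G \in \Ccl$.

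Conversely, suppose that $G \in \Ccl$, and fix a way of assembling it. All the groups that occur are quasiconvex in $G$, by (F1). Let $H_1, \dots, H_k$ be the rigid building blocks. Let $c_1, \dots, c_l$ generate the cyclic building blocks and the edge groups.

By Theorem~\ref{existence}, there is a non-empty open set of $\phi \in Q^h(G)$ such that $\phi|_{H_i} \in Q\Sigma(H_i)$ for all $i$. By (F2), each equation $\phi(c_j) = 0$ defines a proper closed subspace of $Q^h(G)$. So we may choose $\phi$ in the open set with all $\phi(c_j) \neq 0$. Applying Lemma~\ref{combination} at each step of the assembly shows that $\phi \in Q\Sigma(G)$.
\end{proof}

\begin{cor}\label{topological}
Let $G$ and $G'$ be torsion-free hyperbolic groups with homeomorphic boundaries. If $G \in \Ccl$ then $G' \in \Ccl$.
\end{cor}

\begin{proof}
We use induction on the height of the JSJ hierarchy of $G$. If $G$ is cyclic or rigid, then the boundary is a pair of points or a continuum without local cut points, and so $G'$ is cyclic or rigid too \cite[Theorem 6.2]{Bow}.

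Otherwise, Lemmata~\ref{combination} and~\ref{edge groups} show that $G$ is one-ended, and that no minimal cyclic splitting of $G$ has a non-abelian free vertex group. In particular $G$ is not a surface group. So $G$ and $G'$ both have the canonical splittings over infinite cyclic subgroups constructed by Bowditch~\cite{Bow}. These are defined by the topology of the boundary: a homeomorphism of boundaries induces an isomorphism of the trees, and matches the limit sets of corresponding vertex groups.

The vertex groups of $G$ lie in $\Ccl$, by the two lemmata and Theorem~\ref{classification}. Those that are not cyclic occur at the next level of the JSJ hierarchy. By induction the vertex groups of $G'$ lie in $\Ccl$, and hence so does $G'$.
\end{proof}

This completes the proof of Theorem~\ref{main}\eqref{main class}.

\section{Fibred cones for quasi-BNS invariants}

In this section $G$ is a torsion-free hyperbolic group. We fix a resolution $\Cbf$ of $\Z$ of finite length by finitely generated free $\Z G$-modules.

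\subsection{Laminations and monotone sets}

\begin{dfn}
An \emph{oriented lamination} is a closed $G$-invariant subset $L$ of the space of ordered pairs of distinct points of $\partial G$. Its \emph{leaves} are the geodesics $\gamma \colon \Z \to G$ with $(\gamma(-\infty),\gamma(\infty)) \in L$. We say that $\phi \in Q^h(G)$ is \emph{positive} on $L$ if there are $\eps > 0$ and $C$ such that
\[ \phi\big(\gamma(s)^{-1}\gamma(t)\big) \ge \eps(t-s) - C \]
for all leaves $\gamma$ and all $s \le t$. We write $\Pcl(L)$ for the set of such $\phi$.
\end{dfn}

The set $\Pcl(L)$ is a convex cone. Cutting leaves into pieces of equal length shows that $\phi \in \Pcl(L)$ if and only if, for some $k \ge 1$,
\begin{equation}\label{local}
\phi\big(\gamma(0)^{-1}\gamma(k)\big) > D(\phi) \qquad \text{for every leaf } \gamma.
\end{equation}
This condition involves finitely many elements of $G$, so $\Pcl(L)$ is open.

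For a non-empty set $E \subseteq G$, let $\seg(E)$ consist of the elements $\gamma(s)^{-1}\gamma(t)$, where $s \le t$ and $\gamma$ is a geodesic from $1$ to a point of $E$. Note that $\seg(\seg(E)) = \seg(E)$. Let $L(E)$ be the set of pairs of endpoints of those bi-infinite geodesics all of whose segments represent elements of $\seg(E)$. It is an oriented lamination, by the Arzel\`a--Ascoli theorem.

Below, $B$ stands for a large enough ball about $1$ in $G$, whose radius may change from one occurrence to the next. Geodesics with nearby endpoints fellow travel, so another application of Arzel\`a--Ascoli gives $L(B\seg(E)B) = L(E)$.

\begin{dfn}
The set $E$ is \emph{$\phi$-monotone} if there are $\eps > 0$ and $C$ with $\phi(g) \ge \eps|g| - C$ for all $g \in \seg(E)$.
\end{dfn}

\begin{lemma}\label{monotone}
Let $E, E' \subseteq G$ be non-empty.
\begin{enumerate}
\item The set $E$ is $\phi$-monotone if and only if $\phi \in \Pcl(L(E))$.
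\item Suppose that $E$ and $E'$ are $\phi$-monotone. Then for $g \in E$ and $h \in E'$, every geodesic from $1$ to $gh$ passes uniformly close to $g$. Moreover $\seg(EE') \subseteq B \seg(E)\seg(E') B$, and $EE'$ is $\phi$-monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Segments of leaves of $L(E)$ represent elements of $B\seg(E)B$, which gives one implication. For the other, take $k$ as in \eqref{local}. By compactness there is $k'$ with the following property. In a geodesic representing an element of $\seg(E)$, every segment of length $k$ at distance at least $k'$ from both ends is a segment of a leaf of $L(E)$. Cutting the geodesic into such segments and two bounded end pieces gives the required estimate.

(2) Let $k = \lfloor (1|gh)_g \rfloor$. Let $u$ be represented by the last $k$ letters of a geodesic word for $g$, and $v$ by the first $k$ letters of one for $h$. Then $|uv|$ is uniformly bounded, and hence so is $\phi(u)+\phi(v)$. On the other hand $\phi(u) + \phi(v) \ge 2\eps k - 2C$. So $k$ is bounded, and a geodesic from $1$ to $gh$ fellow travels the concatenation of the geodesics for $g$ and $h$. All three assertions follow.
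\end{proof}

\subsection{Witnesses}

Let $E$ be $\phi$-monotone, and put $\bar E = \seg(E) \cup S$. Let $\Fcl(E)$ be the family of all subsets of the powers $\bar E^k$. By Lemma~\ref{monotone}, this family is closed under finite unions, products and $\seg$, and its non-empty members are $\phi$-monotone. The formal sums with support in $\Fcl(E)$ therefore form a ring $\Lambda(E)$ with
\[ \Z G \subseteq \Lambda(E) \subseteq \nov. \]
This ring depends on $E$ but not on $\phi$.

\begin{dfn}
A \emph{witness} for $\phi$ is a $\phi$-monotone set $E$ such that $\Hrm_*(G;\Lambda(E)) = 0$.
\end{dfn}

We will repeatedly use the following observation. If $\Lambda \supseteq \Z G$ is a ring with $\Hrm_*(G;\Lambda) = 0$, then the free complex $\Lambda \otimes_{\Z G} \Cbf$ is contractible. Hence $\Hrm_*(G;M) = 0$ for every right $\Lambda$-module $M$.

\begin{lemma}\label{witness}
A quasimorphism $\phi$ lies in $Q\Sigma^\infty(G)$ if and only if it has a witness.
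\end{lemma}

\begin{proof}
If $\phi$ has a witness, apply the observation with $M = \nov$. Conversely, let $h$ be a chain contraction of $\nov \otimes_{\Z G} \Cbf$. Truncate its entries at a high value of $\phi$ to get $h_0$, defined over $\Z G$. Then
\[ \Theta = 1 - \partial h_0 - h_0 \partial = \partial(h-h_0) + (h-h_0)\partial \]
is a chain map whose entries are supported in a finite set $F \subseteq \{\phi \ge D(\phi)+1\}$. Let $E$ be the monoid generated by $F$.

A product of $j$ elements of $F$ has $\phi$-value at least $j$, and hence length at least $j/\|\phi\|$. So $\phi(g) \ge \eps|g|$ on $E$ for some $\eps > 0$, and the sequences of partial products are uniform quasigeodesics. By the Morse lemma $\seg(E) \subseteq BEB$, and so $E$ is $\phi$-monotone. Over $\Lambda(E)$, the chain map $1-\Theta$ is both null-homotopic and invertible. Thus $E$ is a witness.
\end{proof}

The main step is that two witnesses can be intersected. This is where we use that $\Cbf$ has finite length.

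\begin{prop}\label{intersection}
If $E_1$ and $E_2$ are witnesses for $\phi$, then $\phi$ has a witness $E$ with $L(E) \subseteq L(E_1) \cap L(E_2)$.
\end{prop}

\begin{proof}
Write $\Fcl_i = \Fcl(E_i)$. Let $\Acl_k$ be the family of all subsets of products of $k$ sets taken alternately from $\Fcl_1$ and $\Fcl_2$, with the last factor in $\Fcl_1$. Define $\Bcl_k$ in the same way, with the last factor in $\Fcl_2$. All these products are $\phi$-monotone. Let $M_k$ and $N_k$ be the subgroups of $\nov$ formed by the sums with support in $\Acl_k$ and $\Bcl_k$ respectively. They are right modules over $\Lambda(E_1)$ and $\Lambda(E_2)$ respectively, so
\[ \Hrm_*(G;M_k) = \Hrm_*(G;N_k) = 0. \]

We claim that $M_{k+1} \cap N_{k+1} = M_k + N_k$. One inclusion follows by adding a trivial factor at either end of a product. For the other, take $X \in \Bcl_k$, $U \in \Fcl_1$, $Y \in \Acl_k$ and $V \in \Fcl_2$, and consider an element $g = xu = yv$ of $XU \cap YV$. By Lemma~\ref{monotone}, both $x$ and $y$ are uniformly close to a geodesic from $1$ to $g$. If $|u| \ge |v|$, then $y$ is uniformly close to a geodesic from $x$ to $g$, so $v \in B\seg(U)$. Otherwise $u \in B\seg(V)$. Hence
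\[ XU \cap YV \subseteq YB\seg(U) \,\cup\, XB\seg(V). \]
The first set on the right lies in $\Acl_k$ and the second in $\Bcl_k$. This proves the claim.

We now have short exact sequences
\[ 0 \to M_k \cap N_k \to M_k \oplus N_k \to M_{k+1} \cap N_{k+1} \to 0. \]
They give $\Hrm_i(G;M_1 \cap N_1) \cong \Hrm_{i+k}(G;M_{k+1} \cap N_{k+1})$ for all $i$ and $k$. The right-hand side vanishes once $k$ exceeds the length of $\Cbf$. So $\Cbf$ becomes contractible over the ring $M_1 \cap N_1 = \Lambda(E_1) \cap \Lambda(E_2)$.

The entries of a contraction are supported in $\bar E_1^k \cap \bar E_2^k$ for some $k$. An element $g$ of this set has two factorisations into $k$ terms. By Lemma~\ref{monotone}, a geodesic from $1$ to $g$ uniformly fellow travels both of the corresponding broken geodesics. Cutting it near all the break points writes $g$ as a product of at most $2k$ elements of
\[ E = B\seg(E_1)B \cap B\seg(E_2)B, \]
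where $B$ does not depend on $g$. The set $E$ is $\phi$-monotone, and the contraction is defined over $\Lambda(E)$. So $E$ is a witness, and $L(E) \subseteq L(E_1) \cap L(E_2)$.
\end{proof}

\begin{thm}
For $\phi \in Q\Sigma^\infty(G)$, let $L_\phi$ be the intersection of the laminations $L(E)$ over all witnesses $E$ for $\phi$. Then $L_\phi$ is non-empty, and
\[ \Pcl(L_\phi) = \{ \psi \in Q\Sigma^\infty(G) \mid L_\psi = L_\phi \}. \]
In particular, the open convex cones $\Pcl(L_\phi)$ are the connected components of $Q\Sigma^\infty(G)$.
\end{thm}

\begin{proof}
Every $\psi \in Q\Sigma^\infty(G)$ is positive on $L_\psi$, by Lemmata~\ref{monotone} and~\ref{witness}. This gives one inclusion.

Now let $\psi \in \Pcl(L_\phi)$, and take $k$ such that \eqref{local} holds for $\psi$ and $L_\phi$. For each witness $E$ for $\phi$, consider the leaves $\gamma$ of $L(E)$ with $\gamma(0) = 1$ and $\psi(\gamma(k)) \le D(\psi)$. They form a compact set in the topology of pointwise convergence, and these compact sets have empty intersection. So finitely many of them have empty intersection, and by Proposition~\ref{intersection} one of them is empty. Thus $\psi \in \Pcl(L(E))$ for some witness $E$ for $\phi$. By Lemma~\ref{monotone}, $E$ is also a witness for $\psi$, and so $\psi \in Q\Sigma^\infty(G)$.

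By the same lemma, $\phi$ and $\psi$ have the same witnesses $E'$ with $L(E') \subseteq L(E)$. By Proposition~\ref{intersection}, these suffice to compute both $L_\phi$ and $L_\psi$. Hence $L_\psi = L_\phi$.

Finally, if $L_\phi$ were empty then $0$ would lie in $\Pcl(L_\phi) \subseteq Q\Sigma^\infty(G)$, which is false.
\end{proof}

This establishes Theorem~\ref{main}\eqref{main cones}.

\section{Examples}

\begin{ex}[Closed manifolds]
We prove Corollary~\ref{manifolds}. The sphere $\partial G = S^{d-1}$ is $(d-2)$-thick. So Theorem~\ref{existence} gives $\phi \in Q\Sigma^{d-2}(G)$ that is $(d-2)$-flexible on $\partial G$. Approximate the inclusion of an equator by a map with ascending image $A$. A close enough approximation is still homologically essential in the complement of the two poles, and so $A$ separates $\partial G$.

For each $x \in G$ choose $\eta_x \in \partial G$ whose ray passes uniformly close to $x$. If $x$ and $y$ are adjacent, then $\dv(\eta_x,\eta_y)$ is at most a fixed multiple of $a^{-|x|}$. By Bonk--Kleiner \cite[Proposition 4]{BK}, any two points of $\partial G$ lie in a connected set whose diameter is at most a fixed multiple of their distance. If such a set for $\eta_x$ and $\eta_y$ meets $A$, then $x$ is uniformly close to a ray ending in $A$. In that case $\phi(x) \ge -C$ for a uniform constant $C$. Hence, along any path on which $\phi < -C$, the points $\eta_x$ stay in a single component of $\partial G \smallsetminus A$.

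Take $c$ with $\phi(c) < 0$. The orbit of its attracting fixed point $c^\infty$ is dense, so there are $g, h \in G$ with $gc^\infty$ and $hc^\infty$ in different components. For large $k$, no path on which $\phi < -C$ joins $gc^k$ to $hc^k$, although $\phi$ tends to $-\infty$ along both sequences. By Theorem~\ref{HK}, we have $-\phi \notin Q\Sigma(G)$.

Now triangulate $M$ and let $\psi \neq 0$. A locally finite $d$-cycle in the universal cover is a multiple of the fundamental cycle, so it is a Novikov chain for $\psi$ only if it is zero. Hence $Q\Sigma^{d-1}(G) = Q\Sigma^\infty(G)$. The coefficient of $1 \in G$ defines a trace on the Novikov ring, and so on matrices over it. If $\partial h + h \partial = 1$, then the alternating sum of the traces is $0$ on the left and $\chi(M)$ on the right. So $Q\Sigma^\infty(G)$ is empty when $\chi(M) \neq 0$.
\end{ex}

\begin{ex}[Kazhdan groups]
An infinite hyperbolic group with property $(T)$, possibly with torsion, does not split and is not virtually a surface group. Its boundary is therefore $1$-thick. So its quasi-BNS invariant is non-empty, although none of its finite-index subgroups maps onto $\Z$.
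\end{ex}

\begin{ex}[Carpet groups]
Let $G$ be the fundamental group of a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary. Then $\partial G$ is a Sierpi\'nski carpet, so $Q\Sigma(G)$ contains some $\phi$. On the other hand, $G$ has a finite $2$-dimensional classifying space of negative Euler characteristic, and so its first $\ell^2$-Betti number is positive. If this space has $e_i$ cells of dimension $i$, the vanishing of Novikov homology in degrees $0$ and $1$ gives an epimorphism
\[ (\nov)^{e_0+e_2} \to (\nov)^{e_1} \qquad \text{with } e_0+e_2 < e_1. \]
Thus the Novikov ring of a quasimorphism can fail the rank condition.
\end{ex}

\begin{ex}[Empty invariants]
An amalgam or HNN extension of infinite cyclic groups over an infinite subgroup commensurates that subgroup. It therefore embeds in a torsion-free hyperbolic group only if it is cyclic. So every non-cyclic hyperbolic group in $\Ccl$ contains a rigid subgroup. It follows that $Q\Sigma(G)$ is empty whenever $G$ is a non-cyclic hyperbolic graph of free groups with cyclic edge groups. This includes hyperbolic surface groups, and extends the computation for free groups in \cite{HK}.
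\end{ex}

\begin{thebibliography}{BHKL08}

\bibitem[BM91]{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[BNS87]{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem[BR88]{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

\bibitem[BK05]{BK} M. Bonk and B. Kleiner, \emph{Quasi-hyperbolic planes in hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2491--2494.

\bibitem[Bow98]{Bow} B. H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

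\bibitem[BHKL08]{BHKL} S. Butler, M. T. Hajiaghayi, R. D. Kleinberg and T. Leighton, \emph{Hat guessing games}, SIAM J. Discrete Math. \textbf{22} (2008), 592--605.

\bibitem[CF10]{CF} D. Calegari and K. Fujiwara, \emph{Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. \textbf{4} (2010), 59--90.

\bibitem[CL24]{CL1} D. Calegari and I. Loukidou, \emph{Zippers}, arXiv:2411.15610.

\bibitem[CL26]{CL2} D. Calegari and I. Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem[CaL16]{CaLe} C. H. Cashen and G. Levitt, \emph{Mapping tori of free group automorphisms, and the Bieri--Neumann--Strebel invariant of graphs of groups}, J. Group Theory \textbf{19} (2016), 191--216.

\bibitem[Del96]{Del} T. Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. \textbf{83} (1996), 661--682.

\bibitem[EF97]{EF} D. B. A. Epstein and K. Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology \textbf{36} (1997), 1275--1289.

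\bibitem[Fri79]{Fri} D. Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, in Travaux de Thurston sur les surfaces, Ast\'erisque \textbf{66--67} (1979), Expos\'e 14.

\bibitem[HT26]{HT} P. Heim and W. Thomas, \emph{Quasimorphisms and Poincar\'e duality in dimension 3}, arXiv:2606.18034.

\bibitem[HK22]{HK} N. Heuer and D. Kielak, \emph{Quasi-BNS invariants}, arXiv preprint, 2022.

\bibitem[HuK24]{HuK} S. Hughes and D. Kielak, \emph{BNSR invariants and $\ell^2$-homology}, arXiv:2401.05545.

\bibitem[Kie20]{Kie} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem[Kri82]{Kri} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem[LT17]{LT} L. Louder and N. Touikan, \emph{Strong accessibility for finitely presented groups}, Geom. Topol. \textbf{21} (2017), 1805--1835.

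\bibitem[MS20]{MS} J. M. Mackay and A. Sisto, \emph{Quasi-hyperbolic planes in relatively hyperbolic groups}, Ann. Acad. Sci. Fenn. Math. \textbf{45} (2020), 139--174.

\bibitem[Swa96]{Swa} G. A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996), 98--100.

\bibitem[Thu86]{Thu} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

\end{thebibliography}

\end{document}
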